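\documentclass[twocolumn,aps,pra,10pt]{revtex4-2}
\usepackage{bm,amsfonts,amssymb,amsmath}
\newcommand{\NZ}{\mathcal{N}_Z}
\newcommand{\ND}{\mathcal{N}_D}
\newcommand{\NH}{\mathcal{N}_H}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{The critical Zeldovich number: A sharp universal threshold\\for strong electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we show that the Zeldovich number, which has been proposed as a universal measure of the strength of electromagnetic fields, has an exact critical value $3\pi/(8\alpha)\approx161.4$. Below this value no static field, of any shape or size, can bind a massless Dirac particle at zero energy. Nor can an attractive potential, aided by any magnetic field, pull an electron level down to the negative continuum. The constant is the best possible in both statements. The optimal field is unique up to symmetries. Two thirds of its Zeldovich number is electric and one third is magnetic.
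\end{abstract}

\maketitle

\section{Introduction}

Zeldovich found a formula that counts the photons in a free electromagnetic field \cite{zeld}. Bialynicki-Birula and Bialynicka-Birula \cite{bb} extended it to fields with sources and proposed the resulting {\em Zeldovich number} $\NZ$ as a universal measure of field strength. They obtained 0.025 for hydrogen, about 50 for xenon, and about $10^{20}$ for laboratory fields. They did not relate these values to any effect of the field on matter. This leaves a question: How large must $\NZ$ be before a field can be called strong?

In this work we answer this question for two standard effects of strong fields. The first is the diving of an electron level into the negative continuum, which makes the vacuum unstable \cite{zp}. The second is its massless counterpart, the appearance of a zero mode \cite{ly}. In both cases the threshold is exactly $3\pi/(8\alpha)$, where $\alpha$ is the fine structure constant.

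Earlier sharp criteria use other measures of the field and treat one kind of field at a time. For zero modes, Frank and Loss found the least $L^3$ norm of an electric potential \cite{fl1}, a result closely related to Hijazi's inequality \cite{hij}, and the least $L^3$ norm of a vector potential \cite{fl2}. Wang and Zhang recently found the least $L^{3/2}$ norm of the magnetic field \cite{wz1,wz2}. Critical $L^p$ norms of electric potentials for massive electrons were studied in \cite{dgpv}.

The $L^{3/2}$ norm of the field is not bounded by $\NZ$, but the $L^3$ norm of the potential is. Combining \cite{fl2} with Lieb's inequality \cite{lieb} gives the exact threshold $9\pi/(16\alpha)\approx242$ for zero modes in purely electric fields, so we do not count that case as new. For general fields the same combination gives only 121, and for purely magnetic fields it gives 242. We raise the first bound to the optimal value 161.4 and the second to 430.

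In Section II we state the results and transfer the problem to a sphere. In Section III we exhibit the optimal field. In Section IV we derive an auxiliary inequality, which is used in Section V to prove the bounds for zero modes. Massive electrons are treated in Section VI.

\section{The critical Zeldovich number}

We put $\hbar=c=1$ and absorb the charge into the potentials $V$ and $\bm A$, so that the potential energy is $-V$. For a static field, Eq.~(5) of \cite{bb} becomes $\NZ=\ND+\NH$, where
\begin{align}
\ND&=\frac{1}{8\pi\alpha}\int\!d^3k\,k\,|\tilde V(\bm k)|^2,\\
\NH&=\frac{1}{8\pi\alpha}\int\!\frac{d^3k}{k}\,|\bm k\times\tilde{\bm A}(\bm k)|^2.
\end{align}
We assume only that $\NZ$ is finite. By the Sobolev inequality the potentials can then be chosen in $L^3$, and we choose them so.

A {\em zero mode} is a nonzero two-component solution of
\begin{align}\label{zm}
\bm\sigma\!\cdot\!(-i\bm\nabla-\bm A)\psi=V\psi
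\end{align}
that belongs to $L^p$ for some $3/2<p<\infty$. This includes all normalizable solutions. We shall prove four statements.

(A) Every field with a zero mode satisfies
\begin{align}\label{main}
\NZ\ge\mathcal{N}_c=\frac{3\pi}{8\alpha}.
\end{align}
Equality holds for the field (\ref{hopf}) with $\lambda=1$. This is the only case, up to gauge transformations, conformal transformations of space, and the signs of the potentials.

(B) If in addition $\NH\le\ND/2$, then
\begin{align}\label{line}
\sqrt{2\ND}+\sqrt{\NH}\ge\sqrt{\frac{9\pi}{8\alpha}}.
\end{align}
Equality is attained for every ratio $\NH/\ND$ in this range.

(C) A purely magnetic field with a zero mode has $\NZ>\pi/\alpha$.

(D) Let $m>0$ and $V\ge0$. Call the field {\em supercritical} if every energy in the gap $(-m,m)$ is an eigenvalue of
\begin{align}\label{ham}
H_s=\bm\alpha\!\cdot\!(-i\bm\nabla-\bm A)+\beta m-sV
\end{align}
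for some $0<s\le1$. In other words, a level crosses the whole gap as the electric field is switched on. The infimum of $\NZ$ over all supercritical fields is $\mathcal{N}_c$.

The calculations are simplest on the unit sphere $S^3$. Under the stereographic projection, with the conformal factor $\Omega=2/(1+r^2)$, we divide $\psi$, $V$, and the orthonormal components of $\bm A$ by $\Omega$. Equation (\ref{zm}) keeps its form, with the covariant derivative in place of $\bm\nabla$. We denote the average over $S^3$ by $\av{\cdot}$ and put
\begin{align}
\|V\|^2=\av{VPV},\quad\|\bm A\|^2=\av{\bm A\cdot|\curl|\,\bm A}.
\end{align}
The operator $P=\sqrt{1-\Delta}$ has the eigenvalue $N=l+1$ on spherical harmonics of degree $l$. Then
\begin{align}\label{sph}
\ND=\frac{\pi}{4\alpha}\|V\|^2,\quad\NH=\frac{\pi}{4\alpha}\|\bm A\|^2.
\end{align}
These formulas express the known conformal invariance of the two norms \cite{lieb,beck,gross}. For the second one, both sides are the same multiple of the least Euclidean Maxwell action of an extension of $\bm A$ to four dimensions. This action is conformally invariant, and a half-space is conformal to a half-cylinder over $S^3$.

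We need two tools. The first is the sharp inequality \cite{lieb,beck}
\begin{align}\label{lb}
\av{|f|^3}^{2/3}\le\av{fPf}.
\end{align}
For the second, let $L$ be either $\curl$ or $\sqrt{-\Delta}$, and let $X_z$, $z\ge0$, be a path that starts at $X$ and tends to zero. Then
\begin{align}\label{path}
\av{X\,|L|\,X}\le\int_0^\infty\!\!dz\av{|\partial_zX_z|^2+|LX_z|^2}.
\end{align}
Indeed, the coefficient $c(z)$ of an eigenfunction with the eigenvalue $\nu$ obeys $|\nu|c(0)^2=-2|\nu|\int cc'\le\int(c'^2+\nu^2c^2)$.

\section{The Zeldovich number for Hopf fields}

Loss and Yau \cite{ly} found that, for any constant unit spinor $\chi$,
\begin{align}\label{psi0}
\psi_0=\frac{1+i\bm\sigma\!\cdot\!\bm r}{(1+r^2)^{3/2}}\chi
\quad\text{obeys}\quad
-i\bm\sigma\!\cdot\!\bm\nabla\psi_0=\frac{3\psi_0}{1+r^2}.
\end{align}
Every spinor $\psi$ satisfies $\bm\sigma\!\cdot\!\bm n\,\psi=\psi$, where $\bm n=\psi^\dagger\bm\sigma\psi/|\psi|^2$ is the direction of its spin. Therefore $\psi_0$ is a zero mode for the whole family
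\begin{align}\label{hopf}
V=\frac{2\lambda}{1+r^2},\quad\bm A=\frac{3-2\lambda}{1+r^2}\,\bm n_0.
\end{align}
On the sphere these potentials are $V=\lambda$ and $\bm A=(3/2-\lambda)\bm n_0$. Here $\bm n_0$ is the unit Hopf field, for which $\curl\bm n_0=2\bm n_0$. From (\ref{sph}) we obtain
\begin{align}
\ND&=\frac{\pi\lambda^2}{4\alpha},\quad\NH=\frac{\pi(3-2\lambda)^2}{8\alpha},\\
\NZ&=\frac{3\pi}{8\alpha}\left[1+2(\lambda-1)^2\right].
\end{align}
The magnetic member $\lambda=0$ has $\NZ\approx484$ and the electric member $\lambda=3/2$ has $\NZ\approx242$. The mixture $\lambda=1$ gives equality in (\ref{main}), and the fields with $1\le\lambda\le3/2$ give equality in (\ref{line}). It remains to show that no other field does better.

\section{An improved Sobolev inequality}

In this Section $w\ge0$ is any nonzero function on $S^3$ with $\sqrt w$ in the Sobolev space $H^1$. Later it will be the modulus of a zero mode. We define
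\begin{align}\label{vta}
v=\av{w^3}^{1/3},\quad t=\av{w},\quad a=t+\frac43\av{|\bm\nabla\sqrt w|^2}.
\end{align}
If $w$ transforms as $|\psi|$ does, then $v$ and $a$ are conformally invariant. Up to constant factors, $v^3$ and $a$ are the volume and the total scalar curvature of the metric $w^2ds^2$. We normalize $w$ so that $a=1$.

The number $t$ is not invariant. A conformal map of the sphere has the factor $\Omega_y(x)=(1-|y|^2)/|x-y|^2$, where $y$ lies in the unit ball of $\mathbb R^4$. It changes $t$ into
\begin{align}\label{ty}
t(y)=\av{w\,\Omega_y^2}=(1-|y|^2)\,\hat w(y),
\end{align}
where $\hat w$ is the harmonic extension of $w$. Since $\langle\Omega_y^3\rangle=1$, H\"older's inequality shows that $t(y)$ depends continuously on $w\in L^3$, uniformly in $y$. It tends to zero as $|y|\to1$ for bounded $w$, and hence for all $w$. Thus $t(y)$ has a maximum. {\em We always use the conformal frame in which this maximum lies at $y=0$.}

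The usual Sobolev inequality says that $v\le1$. We shall show that in our frame
\begin{align}
v&\le(3+t)/4&&\text{for }t\ge7/8,\label{s1}\\
v&\le31/32&&\text{for }t\le7/8,\label{s2}\\
v&\le\frac{31}{32}\,\frac{4+t}{4.7}&&\text{for all }t.\label{s3}
\end{align}
Stability estimates of this type go back to Bianchi and Egnell \cite{be}, and explicit ones were obtained in \cite{deffl}. Our application depends on the particular constants above.

Put $f=w/t-1$, $\mu_j=\av{f^j}$, and $\av{fPf}=3b^2$. We may assume $b>0$. The definitions (\ref{vta}) give
\begin{align}
(v/t)^3&=1+3\mu_2+\mu_3,\label{vt}\\
\gamma\equiv\frac{1-t}{t}&=\frac13\av{\frac{|\bm\nabla f|^2}{1+f}}.
\end{align}
The function $f$ has zero mean. It has no $l=1$ component either, because (\ref{ty}) is stationary at $y=0$. Only $N\ge3$ contributes, and therefore
\begin{align}
\mu_2\le b^2,\quad\av{f\sqrt{-\Delta}\,f}\ge\sqrt8\,b^2.
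\end{align}

We apply (\ref{path}) to $f_z=fe^{-\omega(2+f)z}$ with a constant $\omega>0$. The two integrals are
\begin{align}
\int_0^\infty\!\!dz\,(\partial_zf_z)^2&=\frac\omega2f^2(2+f),\\
\int_0^\infty\!\!dz\left(\frac{\partial f_z}{\partial f}\right)^{\!2}&=\frac{f^2+4f+8}{4\omega(2+f)^3}\le\frac{1}{4\omega(1+f)}.
\end{align}
The last step uses $(1+f)(f^2+4f+8)=(2+f)^3-f^2$. Hence $\sqrt8\,b^2\le\omega(2\mu_2+\mu_3)/2+3\gamma/(4\omega)$, and the best choice of $\omega$ gives
\begin{align}\label{basic}
16b^4\le3\gamma\,(2\mu_2+\mu_3).
\end{align}

To derive (\ref{s1}), let $t\ge7/8$, that is $\gamma\le1/7$. The inequality (\ref{lb}) for the function $b+f$ gives
\begin{align}
\mu_3\le7b^3-3b\mu_2.
\end{align}
If $b>2/3$, then $2\mu_2+\mu_3\le7b^3$, and (\ref{basic}) would imply $\gamma>1/2$. Therefore $b\le2/3$, and from $\mu_2\le b^2$ we get
\begin{align}
2\mu_2+\mu_3\le2b^2+4b^3.
\end{align}
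Now (\ref{basic}) says that
\begin{align}
\eta\equiv\frac{2b^2}{1+2b}\le\frac34\gamma.
\end{align}
In particular $56b^2\le3+6b$, so that $b<7/24$. For such $b$,
\begin{align}
&3\eta+3\eta^2-3b^2-4b^3\nonumber\\
&\qquad=\frac{b^2(3-4b-16b^2-16b^3)}{(1+2b)^2}\ge0.
\end{align}
Thus $(v/t)^3\le1+3b^2+4b^3\le(1+\eta)^3$. It follows that $v\le t(1+3\gamma/4)$, which is (\ref{s1}).

To derive (\ref{s2}) we use a flow. This way of passing from a local to a global estimate is due to \cite{deffl}, and a flow of Yamabe type was used for it in \cite{cltw}. Let $w$ be smooth and positive, with $t<7/8$. The normalized Yamabe flow of the metric $w^2ds^2$ preserves $v$ and does not increase $a$. By Ye's theorem \cite{ye} it exists for all times and converges smoothly to a metric of constant scalar curvature. By Obata's theorem \cite{obata} the limit is a conformal image of a round metric, for which $\max_yt(y)/a=1$.

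The ratio $\max_yt(y)/a$ is continuous along the flow, so at some moment it equals $7/8$. At that moment $v/a\le31/32$ by (\ref{s1}). Since $v/a$ never decreases, the same bound holds initially. A general $w$ is reached by approximating $\sqrt w$ in $H^1$ by smooth positive functions.

To derive (\ref{s3}) we use the fact that the maximum of (\ref{ty}) at $y=0$ is global. Fix $x\in S^3$ and put $h(\xi)=\hat f(\varrho x)$, where $\xi=\varrho^{-2}-1$. The condition $t(y)\le t$ reads $h(\xi)\le1/\xi$. Also $h(\infty)=0$, and $h(0)=f(x)$ for almost every $x$. Suppose that $f(x)>0$, and let $\xi_0=2/f(x)$ and $\varphi=\min(\xi_0^{-2},\xi^{-2})$. Integration by parts gives
\begin{align}
\int_0^\infty\!\!d\xi\,h'^2&\ge-\int_0^\infty\!\!d\xi\,(2\varphi h'+\varphi^2)\nonumber\\
&=\frac{2f(x)}{\xi_0^2}-4\int_{\xi_0}^\infty\!\!d\xi\,\frac{h}{\xi^3}-\frac{4}{3\xi_0^3}\nonumber\\
&\ge\frac{2f(x)}{\xi_0^2}-\frac{8}{3\xi_0^3}=\frac{f(x)^3}{6}.
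\end{align}
For $f(x)\le0$ the resulting bound is trivial. After averaging over $x$, a normalized spherical harmonic contributes $(N-1)^2/(4N)$ to the left side. For $N\ge3$ we have $(N-1)^2/N\le N-5/3$, so that
\begin{align}
\mu_3\le\frac92b^2-\frac52\mu_2.
\end{align}
The number $2\mu_2+\mu_3=\av{f^2(2+f)}$ is positive, and therefore
\begin{align}
(3\mu_2+\mu_3)(2\mu_2+\mu_3)\le\frac{81b^4-\mu_2^2}{4}.
\end{align}
Together with (\ref{basic}), this gives $3\mu_2+\mu_3\le243\gamma/64<3.8\gamma$. By (\ref{vt}),
\begin{align}\label{cub}
v^3\le t^2(3.8-2.8\,t).
\end{align}
The right side divided by $(4+t)^3$ increases for $t\le0.7$, because its logarithmic derivative is
\begin{align}
\frac2t-\frac{2.8}{3.8-2.8\,t}-\frac{3}{4+t}>2.85-1.53-0.75>0.
\end{align}
At $t=0.7$ the right side of (\ref{cub}) equals $0.9016<(31/32)^3$. This proves (\ref{s3}) for $t\le0.7$. For $0.7\le t\le7/8$ it follows from (\ref{s2}). For larger $t$ it follows from (\ref{s1}), since the right side of (\ref{s3}) then exceeds 1.

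\section{The Zeldovich number\\for fields with a zero mode}

Let $\psi$ be a zero mode, transferred to the sphere. We put $w=|\psi|$, denote the spin direction by $\bm n$, and write $\bm g=\bm\nabla w/w$. All local formulas below hold almost everywhere on the set $w>0$. The set $w=0$ contributes nothing to the integrals, because the gradient of a Sobolev function vanishes almost everywhere on its zero set.

Equation (\ref{zm}) can be written as
\begin{align}\label{zm2}
\bm\sigma\!\cdot\!\bm\nabla'\psi=0,\quad\bm\nabla'=\bm\nabla-i\bm A',\quad\bm A'=\bm A+V\bm n.
\end{align}
Theorem 2.1 of \cite{fl1} states that a zero mode of an $L^3$ vector potential in $\mathbb R^3$ lies in every $L^p$ with $3/2<p<\infty$. The $L^3$ norm is conformally invariant, so $\psi\in L^3(S^3)$, and a cutoff shows that (\ref{zm2}) holds across the pole of the projection. Applying the theorem also to the projection from the opposite pole, we get $\psi\in L^6(S^3)$. The equation then gives $\psi\in H^1(S^3)$. From now on we use the conformal frame of Section IV.

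We split $\bm g=g_n\bm n+\bm g_\perp$ and describe the lines of $\bm n$ by their curvature $\bm\kappa=(\bm n\!\cdot\!\bm\nabla)\bm n$, twist $\tau=\bm n\!\cdot\!\curl\bm n$, and shear $\Sigma$. The shear is the norm of the symmetric traceless part of $\bm\nabla\bm n$ in the plane normal to $\bm n$. Conservation of the current $w^2\bm n$ gives $\bm\nabla\!\cdot\!\bm n=-2g_n$. Consequently,
\begin{align}
\curl\bm n&=\tau\bm n+\bm n\times\bm\kappa,\label{k1}\\
|\bm\nabla\bm n|^2&=\kappa^2+2g_n^2+\tau^2/2+\Sigma^2,\label{k2}\\
\nabla_in_j\nabla_jn_i&=2g_n^2-\tau^2/2+\Sigma^2.\label{k3}
\end{align}

The first step is an identity that is linear in the potentials. It comes from the Lichnerowicz formula on $S^3$,
\begin{align}\label{lich}
&\av{\bm A'\!\cdot\!\curl(\phi^\dagger\bm\sigma\phi)}\nonumber\\
&\qquad=\av{|\bm\nabla'\phi|^2+\tfrac32|\phi|^2-|\bm\sigma\!\cdot\!\bm\nabla'\phi|^2},
\end{align}
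which holds by density for all $\phi\in H^1$ and $\bm A'\in L^3$. We use the weight of \cite{fl1} and keep the remainder terms, as in \cite{wz1,wz2}.

Take $\phi=\psi/\sqrt{w+\epsilon}$ with $\epsilon>0$, and put $\vartheta=w/(w+\epsilon)$. Then $|\phi|^2=\vartheta w$. Splitting $\bm\nabla'\phi$ into the parts along $\phi$, along $i\phi$, and orthogonal to both, we find
\begin{align}
|\bm\nabla'\phi|^2&=\vartheta w\left[(1-\vartheta/2)^2g^2+u^2+\tfrac14|\bm\nabla\bm n|^2\right],
\end{align}
where $\bm u={\rm Im}(\psi^\dagger\bm\nabla'\psi)/w^2$. Equation (\ref{zm2}) gives $|\bm\sigma\!\cdot\!\bm\nabla'\phi|^2=\vartheta^3wg^2/4$. Multiplying (\ref{zm2}) by $\psi^\dagger\bm\sigma$ and taking the imaginary part, we obtain the Gordon identity $2w^2\bm u=-\curl(w^2\bm n)$. By (\ref{k1}), $4u^2=\tau^2+|\bm\kappa-2\bm g_\perp|^2$. With the help of (\ref{k2}), the formula (\ref{lich}) becomes
\begin{align}
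\av{\bm A'\!\cdot\!\curl(\vartheta w\bm n)}=\av{\vartheta w\left[F/4+(1-\vartheta)g^2\right]},\label{reg}\\
F=6+2g^2+\tfrac32\tau^2+\Sigma^2+2|\bm\kappa-\bm g_\perp|^2.
\end{align}

The function $F$ dominates a multiple of $g^2+|\bm\nabla\bm n|^2$, so $|\curl(\vartheta w\bm n)|\le{\rm const}\,\vartheta w\sqrt F$. The Schwarz inequality applied to (\ref{reg}) bounds $\av{\vartheta wF}$ by a multiple of $\av{w|\bm A'|^2}$, which is finite and independent of $\epsilon$. Therefore $\av{wF}$ is finite, $\sqrt w$ and $\sqrt w\,\bm n$ belong to $H^1$, and we may let $\epsilon\to0$ by dominated convergence. With the normalization $a=\av{w(1+g^2/3)}=1$, the result is
\begin{align}
&\av{Vw\tau}+\av{\bm A\!\cdot\!\curl(w\bm n)}=\tfrac32(1+\zeta),\label{id}\\
&\zeta=\av{w\left(\tfrac14\tau^2+\tfrac16\Sigma^2+\tfrac13|\bm\kappa-\bm g_\perp|^2\right)}.\label{zeta}
\end{align}

The second step is to bound the left side of (\ref{id}) by the Zeldovich norms. For the electric term, H\"older's inequality and (\ref{lb}) give
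\begin{align}\label{el}
\av{Vw\tau}^2\le\av{wV^2}\av{w\tau^2}\le4v\zeta\,\|V\|^2.
\end{align}
The magnetic term is at most $\|\bm A\|\,\|w\bm n\|$. The norm $\|w\bm n\|$ is nonlocal, and this is the main difficulty of the problem. We estimate it from (\ref{path}) with a path whose decay rate is set by the zero mode itself,
\begin{align}
\bm X_z&=e^{-\omega zw}\,w\bm n,\\
\curl\bm X_z&=we^{-\omega zw}\big\{\tau\bm n+\bm n\times[\bm\kappa-(1-\omega zw)\bm g_\perp]\big\}.\nonumber
\end{align}
The integration over $z$ is elementary and gives
\begin{align}
\|w\bm n\|^2&\le\frac{\omega v^3}{2}+\frac{2K}{\omega},\\
K&=\tfrac14\av{w\left(\tau^2+\kappa^2-\bm g\!\cdot\!\bm\kappa+\tfrac12g_\perp^2\right)}.\label{K}
\end{align}
With the best $\omega$ we have $\|w\bm n\|^2\le2\sqrt{v^3K}$. The identity (\ref{id}) now yields
\begin{align}
&\tfrac32\le\sqrt{q_D}\,\|V\|+\sqrt{q_H}\,\|\bm A\|,\label{master}\\
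&q_D=\frac{4v\zeta}{(1+\zeta)^2},\quad q_H=\frac{2\sqrt{v^3K}}{(1+\zeta)^2}.
\end{align}

The third step relates $K$ to $\zeta$. Every vector field $\bm Y\in H^1(S^3)$ obeys the Bochner identity
\begin{align}
\av{\nabla_iY_j\nabla_jY_i-(\bm\nabla\!\cdot\!\bm Y)^2+2Y^2}=0.
\end{align}
For $\bm Y=\sqrt w\,\bm n$ the first term is $w(\nabla_in_j\nabla_jn_i+\bm g\!\cdot\!\bm\kappa+g_n^2/4)$, and $(\bm\nabla\!\cdot\!\bm Y)^2=9wg_n^2/4$. By (\ref{k3}) the terms with $g_n$ cancel, leaving
\begin{align}
\av{w\tau^2}=4t+2\av{w(\Sigma^2+\bm g\!\cdot\!\bm\kappa)}.
\end{align}
We use this to eliminate $\tau$ from (\ref{zeta}) and (\ref{K}),
\begin{align}
\zeta-t&=\av{w\left[\tfrac23\Sigma^2+\tfrac16(2\kappa^2-\bm g\!\cdot\!\bm\kappa+2g_\perp^2)\right]},\label{zt}\\
K-t&=\av{w\left[\tfrac12\Sigma^2+\tfrac18(2\kappa^2+2\bm g\!\cdot\!\bm\kappa+g_\perp^2)\right]}.
\end{align}
The first bracket is a positive definite form. Four thirds of it minus the second bracket equals
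\begin{align}
\tfrac7{18}\Sigma^2+\tfrac1{72}\left(14\kappa^2-34\,\bm g\!\cdot\!\bm\kappa+23g_\perp^2\right),
\end{align}
which is nonnegative because $17^2<14\cdot23$. Hence
\begin{align}\label{zk}
\zeta\ge t,\quad K\le\frac{4\zeta-t}{3}.
\end{align}
The first of these inequalities is the three-dimensional case of Proposition 1.2 in \cite{wz2}.

The last step is algebraic. We claim that
\begin{align}\label{q}
q_D\le1,\quad q_H<\frac9{16},\quad q_D+q_H\le\frac32.
\end{align}
The first bound follows from $v\le1$. For the second, the maximum of $(4\zeta-t)/(1+\zeta)^4$ is reached at $\zeta=(1+t)/3$ and equals $27/(4+t)^3$. By (\ref{zk}) and (\ref{s3}),
\begin{align}
q_H^2\le36\left(\frac{31}{32\cdot4.7}\right)^{3}<0.316<\left(\frac9{16}\right)^{2}.
\end{align}
For the third we use $2\sqrt{v^3K}\le v(v+K)$ and (\ref{zk}). They show that $(1+\zeta)^2(3/2-q_D-q_H)\ge\Phi$, where
\begin{align}\label{Phi}
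\Phi&=\frac32(1+\zeta)^2-v^2-\frac v3(16\zeta-t)\nonumber\\
&=\frac32\Big(1+\zeta-\frac{16v}{9}\Big)^{2}+\frac{v}{27}(144+9t-155v).
\end{align}

For $0.7\le t\le7/8$ the last bracket is positive by (\ref{s2}), since $155\cdot31/32<150.2$ while $144+9t\ge150.3$. For $t\le0.7$ the inequality (\ref{s3}) bounds this bracket from below by a decreasing linear function of $t$, which is still positive at $t=0.7$. For $t\ge7/8$ we have $\zeta\ge t>7/9$, and in this range $\Phi$ increases strictly with $\zeta$. Putting $\zeta=t$ and using (\ref{s1}), we obtain
\begin{align}
\Phi\ge\frac32(1+t)^2-v^2-5vt\ge\frac3{16}(1-t)(5-t)\ge0.
\end{align}
This proves (\ref{q}). It also shows that $\Phi=0$ requires $t=\zeta=1$.

We can now read off the results. From (\ref{master}), (\ref{q}), and the Schwarz inequality,
\begin{align}
\|V\|^2+\|\bm A\|^2\ge\frac{9}{4(q_D+q_H)}\ge\frac32.
\end{align}
By (\ref{sph}) this is the bound (\ref{main}).

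In the case of equality we have $t=\zeta=1$. Then $w=1$ by (\ref{vta}), and $\Sigma=\kappa=0$ by (\ref{zt}). Thus $\bm n$ is a Killing field of unit length, that is a Hopf field, and $\curl\bm n=\pm2\bm n$. The identity (\ref{id}) reads $\pm2\av{V+\bm A\!\cdot\!\bm n}=3$. Its left side is at most $\sqrt6\,(\|V\|^2+\|\bm A\|^2)^{1/2}=3$. Equality forces $V=\pm1$ and $\bm A=\pm\bm n/2$ up to a gradient. This completes the proof of (A).

To obtain (B), we insert $\sqrt{q_D}\le(1+q_D)/2$ and $\sqrt{2q_H}\le1/2+q_H\le2-q_D$ into (\ref{master}),
\begin{align}
\frac32\le\|V\|+\frac{\|\bm A\|}{\sqrt2}-(1-q_D)\left(\frac{\|V\|}{2}-\frac{\|\bm A\|}{\sqrt2}\right).
\end{align}
For $\NH\le\ND/2$ the subtracted term is nonnegative, and (\ref{line}) follows. Finally, for $V=0$ the inequalities (\ref{master}) and (\ref{q}) give $\|\bm A\|>2$, which is (C).

\section{The Zeldovich number\\for supercritical fields}

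We return to flat space and to the Hamiltonian (\ref{ham}), with $V\ge0$. Let $\bm p=-i\bm\nabla$ and $\Pi=\bm\alpha\!\cdot\!(\bm p-\bm A)$. In the chiral representation $\Pi$ consists of the two blocks $\pm\bm\sigma\!\cdot\!(\bm p-\bm A)$.

For any $W\in L^3$ the operators $W|\bm p|^{-1}$ and $|W|^{1/2}|\bm p|^{-1/2}$ are compact. In particular, $H_s$ is self-adjoint on $H^1$ and its spectrum in the gap is discrete. By the Birman--Schwinger principle \cite{klaus}, an energy $E$ in the gap is an eigenvalue of $H_s$ exactly when $1/s$ is an eigenvalue of the compact self-adjoint operator
\begin{align}\label{bs}
\mathcal B_E=V^{1/2}\,\frac{\Pi+\beta m+E}{\Pi^2+m^2-E^2}\,V^{1/2}.
\end{align}
The field is therefore supercritical if and only if $\mathcal B_E$ has an eigenvalue $\ge1$ for every $E$ in the gap.

Suppose that $\NZ<\mathcal N_c$. By (A), none of the fields $(sV,\bm A)$ with $-1\le s\le1$ has a zero mode. The case $s=0$ shows that $1-\bm\alpha\!\cdot\!\bm A\,(\bm\alpha\!\cdot\!\bm p)^{-1}$ has no kernel in $L^2$, since an element of the kernel would give a zero mode in $L^6$. By the Fredholm alternative this operator has a bounded inverse. Hence $\Pi^2\ge\delta^2\bm p^2$ for some $\delta>0$, and so $|\Pi|\ge\delta|\bm p|$. It follows that $C=V^{1/2}|\Pi|^{-1/2}$ is compact.

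All eigenvalues of the compact operator $\mathcal B=C\,{\rm sgn}(\Pi)\,C^\dagger$ are less than 1. Indeed, let $\mathcal Bf=f/s$ with $0<s\le1$. Then $\Psi=|\Pi|^{-1/2}{\rm sgn}(\Pi)\,C^\dagger f$ lies in $L^3$ and solves $\Pi\Psi=sV\Psi$. One of its chiral components would be a zero mode of $(\pm sV,\bm A)$.

Since $\beta\le1$ and $\beta$ commutes with $\Pi^2$,
\begin{align}
\mathcal B_E\le C\,\frac{|\Pi|(\Pi+m+E)}{\Pi^2+m^2-E^2}\,C^\dagger.
\end{align}
As $E\to-m$, the middle factor stays bounded and converges strongly to ${\rm sgn}(\Pi)$. Because $C$ is compact, the right side converges to $\mathcal B$ in norm. Thus $\mathcal B_E<1$ in an interval of energies above $-m$. No level ever enters this interval, and the field is not supercritical.

To see that $\mathcal N_c$ cannot be increased, take the field (\ref{hopf}) with $\lambda=1$ and shrink it to the size $R$. That is, put $V_R(\bm r)=V(\bm r/R)/R$, and likewise for $\bm A$. This does not change $\NZ$. The bispinor $\Psi=(\psi_0(\bm r/R),0)$ satisfies $\Pi\Psi=V_R\Psi$. For $f=V_R^{1/2}\Psi$, elementary integrals of $|\psi_0|^2=(1+r^2)^{-2}$ give
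\begin{align}
(f,f)=(\Psi,\Pi\Psi)=\frac{(\Psi,\Psi)}{2R}.
\end{align}
We evaluate (\ref{bs}) on $f$ for the slightly deeper potential $(1+\epsilon)V_R$. We use $V_R^{1/2}f=\Pi\Psi$, the bound $\beta m+E\ge-2m$, and the inequality $x^3/(x^2+m^2-E^2)\ge x-m/2$ for real $x$. For every $E$ in the gap they give
\begin{align}
(f,\mathcal B_Ef)&\ge(1+\epsilon)\left[(\Psi,\Pi\Psi)-\tfrac52m(\Psi,\Psi)\right]\nonumber\\
&=(1+\epsilon)(1-5mR)(f,f).
\end{align}
The field is supercritical as soon as $(1+\epsilon)(1-5mR)\ge1$. For any $\epsilon>0$ this holds when $R$ is a small enough fraction of the Compton wavelength. Letting $\epsilon\to0$ completes the proof of (D).

The same two arguments, with (B) in place of (A) and with $\lambda=3/2$, show that the infimum over purely electric supercritical fields is $9\pi/(16\alpha)$. A suitable magnetic field therefore lowers the total Zeldovich number needed by exactly one third.

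\section{Conclusions}

The scale of field strength introduced in \cite{bb} has a distinguished point, $\mathcal N_c=3\pi/(8\alpha)$. It depends on the charge of the particle but not on its mass. On this scale the value reported for hydrogen is about $1.5\times10^{-4}$ of the critical one, and the estimate for xenon is about 0.3 of it. The condition $\NZ\ge\mathcal N_c$ is necessary but not sufficient. Laboratory fields exceed it by many orders of magnitude and remain harmless as long as their potentials are small compared with $2m$.

There is also a consequence for free radiation, where $\NZ$ is the conserved number of photons and $\NH\le\NZ$ at all times. By (C), a classical pulse with at most 430 photons never has, at any instant, a magnetic field that supports a zero mode.

We have not determined the exact threshold for purely magnetic fields. It lies between $\pi/\alpha\approx430.5$ and the Loss--Yau value $9\pi/(8\alpha)\approx484.3$. We expect that the upper value is correct and that (\ref{line}) holds for all ratios $\NH/\ND$, but the constants of Section IV are not good enough to prove it.

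\end{document}
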